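\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fac}[Thm]{Fact}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Asymptotic Chow semistability and Hilbert semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that asymptotic Chow semistability does \textit{not} imply asymptotic
Hilbert semistability. In every dimension $n\geq 2$ we construct a polarized
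manifold with finite automorphism group such that the embedding by each power of
the polarization has a semistable Chow point, while its $m$-th Hilbert point is
unstable for every $m\geq 2$. Hence Mabuchi's theorem, that the two asymptotic
stabilities coincide, has no semistable version.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\CC$. A polarized variety $(X,L)$,
embedded by $|L^{\otimes r}|$, enters geometric invariant theory in two classical
ways. One may take its \textit{Chow point}, as Mumford did \cite{Mum77}, or its
\textit{$m$-th Hilbert point} for $m\gg 0$, as Gieseker did \cite{Gie77}.
Requiring (semi)stability for all $r\gg 0$ gives the \textit{asymptotic} Chow and
Hilbert (semi)stabilities. Since the Chow weight is the leading coefficient in $m$
of the Hilbert weights, the asymptotic notions are related by
\[
\begin{split}
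\text{Chow stable}&\Rightarrow\text{Hilbert stable}\\
&\Rightarrow\text{Hilbert semistable}\Rightarrow\text{Chow semistable},
\end{split}
\]
and the last one implies K-semistability (cf.\ \cite{Fog69}, \cite{Mum77},
\cite[section 3]{RT07}).

Our main result concerns the third arrow. By a \textit{manifold} we mean a smooth
connected projective variety, and \textit{unstable} means not semistable.

\begin{Thm}[=Theorems \ref{surface} and \ref{higher}]\label{main}
For every $n\geq 2$ there is a polarized manifold $(X,L)$ of dimension $n$, with
$\Aut(X,L)$ finite, such that for every $r\geq 1$ the line bundle $L^{\otimes r}$
defines a projectively normal embedding with the following properties.

{\rm (i)} Its Chow point is semistable.

{\rm (ii)} Its $m$-th Hilbert point is unstable for every $m\geq 2$.
\end{Thm}

The background is as follows. For one fixed embedding the two theories are known
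to differ, for instance for bicanonical curves \cite{HH13}. For stability, the
difference disappears asymptotically.

\begin{Fac}[{\cite[Main Theorem (b)]{Mab08}}]\label{mabuchi}
A polarized variety is asymptotically Chow stable if and only if it is
asymptotically Hilbert stable.
\end{Fac}

In his account of this theorem, Odaka \cite[section 2]{Od13} points out that the
semistable version is not known. That is, the following was left open.

\begin{Que}\label{question}
Is every asymptotically Chow semistable polarized variety asymptotically Hilbert
semistable?
\end{Que}

Manifolds which are asymptotically Chow semistable without being polystable have
been found among ruled surfaces \cite{Kel14}. We are not aware of an earlier answer
to Question \ref{question}, even for singular varieties.

\begin{Cor}
The answer to Question \ref{question} is negative in every dimension $n\geq 2$. It
stays negative if one assumes that $X$ is smooth and $\Aut(X,L)$ is finite, and
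asks for Hilbert semistability of only one power of $L$.
\end{Cor}

\noindent
For manifolds the bound $n\geq 2$ is sharp. Curves of positive genus are
asymptotically Chow stable \cite{Mum77}, and the Hilbert points of rational normal
curves are semistable \cite{Kem78}.

A counterexample needs one-parameter subgroups whose Chow weight is
\textit{exactly} zero for infinitely many $r$, while no other weight is negative.
So the leading terms in $r$ are not enough. In section 2 we treat blow ups of
elliptic ruled surfaces with a $\mathbb{G}_m$-action, and reduce their Chow
semistability to the sign of an explicit function $W_r(j)$ of one integer $j$
(Theorem \ref{criterion}). In section 3 we choose the surface so that $W_r\geq 0$
and $W_r(0)=W_r(2)=0$. The zero at $j=2$ destabilizes all the Hilbert points.

The function $W_r$ is a corrected form of the Chow slope of Ross and Thomas
\cite{RT07}. Its leading term is an analogue of the extremal polynomial of
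\cite{ACGT08}, where double roots already serve to produce borderline examples. To
prove Theorem \ref{criterion} we split the weight into a global part and local
terms, which are discarded because of their sign. For the Donaldson-Futaki
invariant this technique is due to Odaka \cite{Od12}, \cite{Od13}. We describe
degenerations by divisorial polytopes, as Ilten and S\"u\ss\ do \cite{IS11},
\cite{IS17}. The estimate of Chow weights by triangulations comes from the toric
case \cite{KSZ92}, \cite{Ono13}, \cite{LLSW19}, \cite{LY24}; see \cite{DLY26} for
spherical varieties.

\section{Chow semistability of blown up elliptic ruled surfaces}

We begin with the numerical criterion. Let $L$ be very ample on $X$, and assume
that the section ring $R=\bigoplus_m R_m$, $R_m=H^0(X,L^{\otimes m})$, is
generated by $R_1$. The $m$-th Hilbert point is the quotient $\Sym^m R_1\to R_m$,
as a point of the Grassmannian with its $\SL(R_1)$-action.

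\begin{Def}
A \textit{filtration} is a decreasing sequence of subspaces $\F^tR_1$ $(t\in\ZZ)$,
equal to $R_1$ for $t\ll 0$ and to $0$ for $t\gg 0$. Let $\F^tR_m$ be the sum of
the products $\F^{t_1}R_1\cdots\F^{t_m}R_1$ with $\sum t_i\geq t$. We put
\[
w_m=\sum_t t\dim(\F^tR_m/\F^{t+1}R_m),\quad S_m=\frac{w_m}{m\dim R_m},\quad
S_\infty=\lim_{m\to\infty}S_m .
\]
For real $t$ we set $\F^t=\F^{\lceil t\rceil}$.
\end{Def}

\begin{Fac}\label{HM}
{\rm (i)} $($Hilbert-Mumford criterion$)$ The $m$-th Hilbert point is semistable
if and only if $S_m\geq S_1$ for all filtrations.

{\rm (ii)} $($\cite[Theorem 2.9, Proposition 2.11]{Mum77}$)$ The Chow point is
semistable if and only if $S_\infty\geq S_1$ for all filtrations.

{\rm (iii)} $($\cite[Corollary 3.5]{Kem78}$)$ If $\mathbb{G}_m$ acts on $(X,L)$,
then in {\rm (ii)} it suffices to test $\mathbb{G}_m$-invariant filtrations.
\end{Fac}

Next we describe our surfaces. Fix rational numbers $a<b$. We write
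$z_+=\max(z,0)$.

\begin{Def}
Let $1\leq k\leq 4$ and let $a<c_1<\dots<c_k<b$ be rational numbers. They cut
$[a,b]$ into $k+1$ intervals. The \textit{right chain} of length $k$ with
\textit{corners} $c_i$ is the continuous function which vanishes on $[a,c_1]$ and
has the successive slopes
\[
0,\ -\tfrac1k,\ -\tfrac1{k-1},\ \dots,\ -1
\]
on these intervals. The \textit{left chain} vanishes on $[c_k,b]$ and has the
successive slopes $1,\frac12,\dots,\frac1k,0$. Both are concave.
\end{Def}

Take an elliptic curve $E$, divisors $A,A'$ on $E$, a finite set $P\subset E$
disjoint from their supports, and a chain $\Psi_p$ for each $p\in P$. Put
$\Psi_p=0$ for $p\notin P$, and
\[
D(z)=A+zA'+\sum_p\Psi_p(z)\,p,\qquad \rho(z)=\deg D(z)\qquad (a\leq z\leq b).
\]
We assume $\rho(a),\rho(b)>0$, so that $\rho>0$ by concavity. A positive integer
$r$ is \textit{admissible} if $ra$, $rb$ and $rc$, for all corners $c$, lie in
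$12\ZZ$. For such $r$ we write, on $[ra,rb]$,
\[
\Psi_{p,r}(z)=r\Psi_p(z/r),\qquad D_r(z)=rD(z/r),\qquad \rho_r(z)=r\rho(z/r).
\]
The vertices of the graph of $\Psi_{p,r}$ are then lattice points.

Let $Y=\mathbb{P}(\mathcal{O}_E\oplus\mathcal{O}_E(A'))$, with fiber coordinate
$x$ and the disjoint sections $\Sigma_0$, $\Sigma_\infty$ on which $x=0$,
$x=\infty$. We have $\Sigma_\infty^2=-\Sigma_0^2=\deg A'$. The line bundle
$M_r=\mathcal{O}_Y(rb-ra)\otimes\mathcal{O}_E(rA+raA')$ has the sections
$\bigoplus_{j=ra}^{rb}H^0(E,rA+jA')x^j$.

If $\Psi_p$ is a right chain of length $k$, we blow up the point $(p,\infty)$, and
then $k-1$ times the intersection of the newest exceptional curve with the strict
transform of the fiber. The $i$-th exceptional curve gives the monomial valuation
with values $i$ on a local parameter of $E$ at $p$ and $1$ on $x^{-1}$. We subtract
this curve from the pullback of $M_r$ with the multiplicity
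$\min_z(rb-z-i\Psi_{p,r}(z))$. For a left chain we do the same at $(p,0)$, with
$z-ra$ in place of $rb-z$. We obtain a smooth surface $X$ with a
$\mathbb{G}_m$-action, and linearized line bundles $L_r$ with
$L_{mr}=L_r^{\otimes m}$ and
\begin{equation}\label{sections}
H^0(X,L_r)=\bigoplus_{j=ra}^{rb}H^0(E,\lfloor D_r(j)\rfloor)\,x^j .
\end{equation}
The degrees of $L_r$ on the components of the fiber over $p$ are the lattice
lengths of the edges of the graph of $\Psi_{p,r}$. Its degrees on the strict
transforms of $\Sigma_0$, $\Sigma_\infty$ are $r\rho(a)$, $r\rho(b)$. These are all
the invariant curves. Their finitely many classes generate the cone of curves, so
$L_r$ is ample.

From now on $r$ is admissible and large. In particular $L_r$ defines a
projectively normal embedding and has no higher cohomology, and the $j$-th summand
of (\ref{sections}) has dimension $h_r(j):=\deg\lfloor D_r(j)\rfloor>0$. As
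$\chi(\mathcal{O}_X)=0$, the Riemann-Roch theorem reads
\begin{equation}\label{RR}
h^0(X,L_r)=\sigma_r\,vr^2,\qquad v=\int_a^b\rho,\qquad \sigma_r=1-\frac{\tau}{r},
\end{equation}
where the constant $\tau$ has the sign of $(K_X.L_r)$.

We need a triangulation of the region
\[
\Pi_p=\{(z,y)\mid ra\leq z\leq rb,\ y\leq\Psi_{p,r}(z)\}
\]
for $p\in P$. Let $\Psi_p$ be a right chain. Cut the non-horizontal part of the
graph into primitive lattice segments. Under a segment from $(i,l)$ to $(i+k,l-1)$
lies the triangle with third vertex $(i,l-1)$, which we call a \textit{step} of
slope $-1/k$. We divide it into $k$ triangles, by joining the \textit{apex}
$(i,l)$ to the lattice points of the horizontal base. The rest of $\Pi_p$ is a
union of unit squares, which we cut along their diagonals of slope $-1$. For a left
chain we take the mirror image. All triangles have area $1/2$.

Let $T$ be a continuous function on $[ra,rb]$ which is affine between consecutive
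integers. Let $T_p$ be the function on $\Pi_p$ which is affine on each triangle
and equals $T(z)$ at the lattice points $(z,y)$. It agrees with $T(z)$ outside the
steps. We define
\begin{gather*}
\Lambda(T)=\sum_{p\in P}\int_{\Pi_p}(T-T_p),\\
\Ch_r(T)=\sigma_r\Bigl(\int_{ra}^{rb}T\rho_r-\Lambda(T)\Bigr)
-\sum_{j=ra}^{rb}h_r(j)T(j),
\end{gather*}
and, for integers $ra\leq j\leq rb$,
\[
\Lambda_r(j)=\Lambda\bigl(-(z-j)_+\bigr),\qquad W_r(j)=\Ch_r\bigl(-(z-j)_+\bigr).
\]

\begin{Thm}\label{criterion}
Assume $\tau>0$. Then the following holds for all large admissible $r$. If
$W_r(ra)=0$ and $W_r(j)\geq 0$ for all $j$, then the Chow point of $(X,L_r)$ is
semistable.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $R$ be the section ring of $L_r$, let $N=\dim R_1$, and write
(\ref{sections}) as $R_1=\bigoplus V_jx^j$. By Fact \ref{HM} we may consider only
filtrations which are direct sums of filtrations of the $V_j$. A shift of the
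indices does not change $S_\infty-S_1$, so we assume $\F^0R_1=R_1$. Let $T$ be the
least concave function on $[ra,rb]$ with
$T(j)\geq\max\{t\mid\F^tV_j\neq0\}$ for all $j$. It is nonnegative and affine
between consecutive integers. We will show
\begin{equation}\label{goal}
N(S_\infty-S_1)\geq\Ch_r(T).
\end{equation}
This proves the theorem. Indeed, $\Ch_r$ is linear, and it vanishes on affine
functions by (\ref{RR}) and $W_r(ra)=0$. Up to an affine function, $T$ is a
nonnegative combination of the functions $-(z-j)_+$.

We first express $S_\infty$ as an integral over
$\Omega=\{(z,t)\mid ra\leq z\leq rb,\ t\leq T(z)\}$.

\begin{Lem}\label{polytope}
There are continuous concave piecewise affine functions $\Phi_p$ $(p\in E)$ on
$\Omega$, almost all zero, such that $\Phi=\sum\Phi_p\,p$ has the following
properties.

{\rm (i)} We have $\deg\Phi\geq 0$, each $\Phi_p$ is non-increasing in $t$, and
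$\Phi(z,t)=D_r(z)$ for $t\leq 0$.

{\rm (ii)} $\F^tV_j\subset H^0(E,\lfloor\Phi(j,t)\rfloor)$ for all real
$t\leq T(j)$.

{\rm (iii)} $vr^2S_\infty=\int_{\Omega\cap\{t\geq0\}}\deg\Phi$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{polytope}]
Consider the finitely generated $\ZZ^3$-graded algebra
\[
\mathcal{A}=\bigoplus_{m\geq 0,\ t\in\ZZ}\F^tR_m\,\xi^m\zeta^t
\subset\CC(E)[\xi^{\pm1},x^{\pm1},\zeta^{\pm1}]
\]
and its normalization $\widetilde{\mathcal{A}}$. The slice $m=1$ of its weight
cone is $\Omega$.

We use the structure theorem for normal affine varieties with an effective torus
action \cite[Theorem 3.4]{AH06}. In complexity one it says that the piece of
weight $u$, for $u$ in the weight cone, is $H^0(\lfloor\mathfrak{D}(u)\rfloor)$ on
a smooth curve whose function field is the field of invariants. Here
$\mathfrak{D}(u)$ is a semiample $\mathbb{Q}$-divisor supported in a fixed finite
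set, and each coefficient is a minimum of finitely many linear forms in $u$. In our
case the field of invariants is $\CC(E)$ and the piece of weight $0$ is $\CC$, so
the curve is $E$. After adding a principal divisor which depends linearly on $u$,
we have
\[
\widetilde{\mathcal{A}}_{m,j,t}
=H^0(E,\lfloor\mathfrak{D}(m,j,t)\rfloor)\,\xi^mx^j\zeta^t .
\]
Put $\Phi(z,t)=\mathfrak{D}(1,z,t)$.

Since $\zeta^{-1}\in\mathcal{A}$, the divisor $\mathfrak{D}(0,0,-1)$ is effective,
so $\Phi_p$ is non-increasing in $t$. The ring $\mathcal{A}[\zeta]\cong
R[\zeta^{\pm1}]$ is normal and hence contains $\widetilde{\mathcal{A}}$. Thus for
rational $z$ and rational $t\leq 0$, all sufficiently divisible multiples of
$\Phi(z,t)$ and of the ample divisor $D_r(z)$ have the same sections. So the two
divisors are equal. This gives (i), and (ii) follows from
$\mathcal{A}\subset\widetilde{\mathcal{A}}$.

The finite module $\widetilde{\mathcal{A}}/\mathcal{A}$ is killed by a power of
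$\zeta^{-1}$, so its part of degree $m$ has dimension $O(m^2)$. By the
Riemann-Roch theorem on $E$,
\[
w_m=\sum_{t\geq1}\dim\F^tR_m=m^3\int_{\Omega\cap\{t\geq0\}}\deg\Phi+O(m^2),
\]
which gives (iii).
\end{proof}

Let $\delta_p(z,t)\geq 0$ be the coefficient of $p$ in $D_r(z)-\Phi(z,t)$, and let
$c(j,t)$ be the codimension of $\F^tV_j$ in $V_j$. Then
\begin{align}
NS_\infty&=\sigma_r\Bigl(\int T\rho_r-\sum_p\int_\Omega\delta_p\Bigr),
\label{Sinf}\\
NS_1&=\sum_j h_r(j)T(j)-\sum_j\int_0^{T(j)}c(j,t)\,dt.\label{Sone}
\end{align}
We compare the last terms of these formulae in two lemmas. Let $n_p(j,t)$ be the
number of integers $y$ with
\begin{equation}\label{range}
\Psi_{p,r}(j)-\delta_p(j,t)<y\leq\Psi_{p,r}(j).
\end{equation}
Note that $\sum_pn_p(j,t)=h_r(j)-\deg\lfloor\Phi(j,t)\rfloor$.

\begin{Lem}\label{local}
There are functions $\nu_p(j,t)$ with $0\leq\nu_p\leq n_p$, and with
$\nu_p=\delta_p$ for $p\notin P$, such that
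\[
\sum_p\int_\Omega\delta_p\leq\Lambda(T)+\sum_j\int_0^{T(j)}\sum_p\nu_p(j,t)\,dt .
\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{local}]
For any $p\in E$, define a function on $\Pi_p$ by
\[
G_p(z,y)=\max\{t\leq T(z)\mid y\leq\Psi_{p,r}(z)-\delta_p(z,t)\}.
\]
It is concave, because $\Psi_{p,r}-\delta_p$ differs from $\Phi_p$ by an affine
function. The function $T-G_p$ is nonnegative with compact support, and
$\int_\Omega\delta_p=\int_{\Pi_p}(T-G_p)$ by Fubini's theorem.

Let $p\notin P$. For fixed $y$, the function $T-G_p$ is convex in $z$ between
consecutive integers. The trapezoid rule gives
\[
\int_{\Pi_p}(T-G_p)\leq\sum_j\int_{-\infty}^0(T-G_p)(j,y)\,dy
=\sum_j\int_0^{T(j)}\delta_p(j,t)\,dt,
\]
and $\delta_p\leq\lceil\delta_p\rceil=n_p$.

Let $p\in P$. Write $6\mu_p(j,y)$ for the number of triangles with vertex $(j,y)$.
We claim $\mu_p\leq 1$. We may assume that $\Psi_p$ is a right chain. Each
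horizontal strip of height one in $\Pi_p$ consists of unit squares followed by at
most one step. The strip above a lattice point contributes at most $3$ triangles.
So does the strip below it, unless the point is an apex. At the apex of a step of
slope $-1/k$, the strip below contributes $k+1\leq5$ triangles and the strip above
at most one. The claim follows.

On each triangle the concave function $G_p$ is at least its affine interpolation.
Hence
\[
\int_{\Pi_p}(T-G_p)\leq\int_{\Pi_p}(T-T_p)
+\sum_{(j,y)\in\Pi_p\cap\ZZ^2}\mu_p(j,y)\,(T-G_p)(j,y).
\]
Now $(T-G_p)(j,y)$ is the length of the set of $t\in[0,T(j)]$ for which
(\ref{range}) holds. So we can take for $\nu_p(j,t)$ the sum of $\mu_p(j,y)$ over
the integers $y$ in (\ref{range}).
\end{proof}

\begin{Lem}\label{absorb}
Put $\nu=\sum_p\nu_p$. If $r$ exceeds a bound independent of the filtration, then
for every $j$,
\[
\int_0^{T(j)}c(j,t)\,dt\geq\sigma_r\int_0^{T(j)}\nu(j,t)\,dt .
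\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{absorb}]
Fix $j$ and write $h=h_r(j)$, $s=\#P$ and $d(t)=\deg\Phi(j,t)$. Since
$h\geq\rho_r(j)-s\geq r\min\rho-s$ and $\tau>0$, we may assume
\[
0<\sigma_r<1,\qquad h\geq 2(2s+1),\qquad \tau h^2\geq4(2s+1)^2r .
\]
From $\nu_p\leq n_p\leq\delta_p+1$ for $p\in P$ we get
\[
\nu\leq\rho_r(j)-d+s\leq h+2s-d .
\]
We also have $\nu\leq h-\deg\lfloor\Phi\rfloor$. As $E$ is elliptic, Lemma
\ref{polytope} (ii) gives
$c\geq h-\max(\deg\lfloor\Phi\rfloor,1)\geq\min(\nu,h-1)$. Therefore
\begin{itemize}
\item $c\geq\nu-(2s+1)$ for all $t$;
\item $c\geq\nu$ where $d\geq 2s+1$;
\item $c\geq h/2$ where $d\leq h/2$.
\end{itemize}
If $d\geq h/2$ everywhere, we are done. Otherwise, since $d(0)\geq h$, the set
$\{d\leq h/2\}$ is an interval $[T(j)-\ell,T(j)]$ with $\ell>0$, and $d=h/2$ at
its left end. As $d$ is concave and nonnegative, $d(t)\geq h(T(j)-t)/(2\ell)$ on
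this interval. So the set $\{d<2s+1\}$ has length at most $2(2s+1)\ell/h$. We
conclude that
\[
\int(c-\sigma_r\nu)=\frac{\tau}{r}\int c+\sigma_r\int(c-\nu)
\geq\frac{\tau h\ell}{2r}-\frac{2(2s+1)^2\ell}{h}\geq0 .\qedhere
\]
\end{proof}

Substituting Lemmas \ref{local} and \ref{absorb} into (\ref{Sinf}) and
(\ref{Sone}), we obtain (\ref{goal}).
\end{proof}

We now calculate $W_r$. Where $\Psi_p$ has slope $\mp1/k$, put
\[
\kappa_p=\frac{k-1}{2k},\qquad \varepsilon_p=\pm\frac{(k-1)(k-2)}{k},
\]
and put $\kappa_p=\varepsilon_p=0$ where it has slope $0$. Let
$\kappa=\sum\kappa_p$ and $\varepsilon=\sum\varepsilon_p$, which are piecewise
constant functions on $[a,b]$, and define
\begin{gather*}
f(z)=\frac{(b-z)\rho(b)}{2}+\int_z^b(u-z)\bigl(\tau\rho(u)-\kappa(u)\bigr)du,\\
g(z)=\frac1{12}\int_z^b\bigl(2\rho'(u)+\varepsilon(u)\bigr)du .
\end{gather*}

\begin{Prop}\label{expansion}
{\rm (i)} The constant $\tau$ is determined by
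$\int_a^b(\tau\rho-\kappa)=-(\rho(a)+\rho(b))/2$.

{\rm (ii)} We have
\[
W_r(j)=r^2f(j/r)+r\,g(j/r)+\beta_r(j)-\sigma_r\Lambda_r(j).
\]
Here $\beta_r(j)$ and $\Lambda_r(j)$ are sums over the steps whose interior meets
the line $z=j$. The contribution of such a step depends only on its slope and on
the distance $i$ from its left end to $j$. In particular both sums are bounded
independently of $r$ and $j$. For the slopes $-1/2$ and $-1/3$ the contributions
are
\[
\begin{array}{c|ccc}
(\text{slope},i)&(-1/2,1)&(-1/3,1)&(-1/3,2)\\ \hline
\beta_r(j)&1/8&2/9&1/9\\
\Lambda_r(j)&1/12&2/9&1/9
\end{array}
\]
\end{Prop}

\begin{proof}
We have $h_r(l)=\rho_r(l)-\sum_p\{\Psi_{p,r}(l)\}$, where the braces denote the
fractional part. Translate a step so that it lies over $[0,k]$. The fractional
parts at $0<l<k$ are $1-l/k$ for the slope $-1/k$, and $l/k$ for the slope $1/k$.
Summing, we find for every affine function $\psi$
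\begin{equation}\label{step}
\sum_{0<l<k}\psi(l)\{\Psi_{p,r}(l)\}
=\int_0^k\Bigl(\kappa_p\psi-\frac{\varepsilon_p}{12}\psi'\Bigr).
\end{equation}
With $\psi=1$ this gives
$\sum h_r(l)=vr^2+r\bigl((\rho(a)+\rho(b))/2-\int\kappa\bigr)$, and (i) follows.

Now let $\psi=(z-j)_+$. The function $\psi\rho_r$ is quadratic between consecutive
integers, so
\[
\sum_l\psi(l)\rho_r(l)=\int\psi\rho_r+\frac{(rb-j)\rho_r(rb)}{2}
+\frac{\rho_r(rb)-\rho_r(j)}{6}.
\]
Formula (\ref{step}) applies to every step whose interior does not meet $z=j$. For
the other steps, define the contribution to $\beta_r(j)$ as the right hand side of
(\ref{step}) minus the left hand side. Adding up, we get the formula for $W_r(j)$.
The three values in the first row of the table are $\frac18-0$,
$(\frac23-\frac19)-\frac13$ and $(\frac16-\frac1{18})-0$.

On a step of slope $-1/k$ over $[0,k]$, the integral of $(z-i)_+$ is
$(k-i)^3/(6k)$ and that of its interpolation is $(k-i)^2/6$. So the step
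contributes $i(k-i)^2/(6k)$ to $\Lambda_r(j)$, which gives the second row.
\end{proof}

\section{Chow semistable but Hilbert unstable manifolds}

We choose the data of section 2 so that $f$ is nonnegative with a double zero at
$z=0$, and so that the lower order terms of $W_r$ cancel at $j=2$. The chains of
length one are adjusted by the following lemma.

\begin{Lem}\label{moments}
Let $m_1,m_2,m_3,B$ be positive rational numbers with $m_2^2<m_1m_3$ and
$m_3<Bm_2$. Then there are rational numbers $y,y'\in(0,B)$ and $e,e'>0$ with
$ey^i+e'y'^{\,i}=m_i$ for $i=1,2,3$.
\end{Lem}

\begin{proof}
For a small rational $y>0$ put $y'=(m_3-ym_2)/(m_2-ym_1)$. Then
$y<m_2/m_1<y'<B$, so the equations for $i=1,2$ have a positive rational solution
$e,e'$. The sum for $i=3$ equals $(y+y')m_2-yy'm_1=m_3$.
\end{proof}

Let $[a,b]=[-26,130]$. For a positive integer $q$, we take $\deg A=1336q$,
$\deg A'=12q$, and the following chains, placed at distinct points of $E$.
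\begin{enumerate}
\item $120q$ left chains of length $4$ with corners $-25,-24,-23,-14$.
\item $24q$ right chains of length $3$ with corners $-2,128,129$.
\item $12q$ right chains of length $2$ with corners $-2,129$.
\item Left chains of length $1$ with corners $a+y$, where $0<y<26$ and
\[
\textstyle(\sum y,\sum y^2,\sum y^3)=q\,(60,\ 74,\ 855).
\]
\item Right chains of length $1$ with corners $b-y$, where $0<y<130$ and
\[
\textstyle(\sum y,\sum y^2,\sum y^3)=q\,(738,\ 28296,\ 1137809).
\]
\end{enumerate}
The sums run over the chains. We have $74^2<60\cdot855$ and $855<26\cdot74$, and
likewise $28296^2<738\cdot1137809$ and $1137809<130\cdot28296$. So by Lemma
\ref{moments} the collections (4) and (5) exist for a sufficiently divisible $q$,
which we fix.

Let $o(j)$ be $1$ for odd $j$ and $0$ for even $j$. We put
\[
\lambda(j)=o(j)+
\begin{cases}
0&(j\equiv0\bmod 3),\\ 16/3&(j\equiv1\bmod 3),\\ 8/3&(j\equiv2\bmod 3).
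\end{cases}
\]

\begin{Prop}\label{example}
For these data $\rho(a),\rho(b)>0$ and $\tau=1/109$. Moreover the following hold.

{\rm (i)} There is $0<\eta\leq1$ such that, for $|j|\leq\eta r$, we have
$\Lambda_r(j)=q\lambda(j)$ and
\begin{equation}\label{middle}
\frac{W_r(j)}{q}=\frac{j(j-2)+o(j)}{2}
+\frac{\tau}{r}\Bigl(\lambda(j)-\frac{j^3}{3}\Bigr).
\end{equation}

{\rm (ii)} For all large admissible $r$ we have $W_r(ra)=0$ and $W_r\geq0$. Hence
the Chow point of $(X,L_r)$ is semistable.
\end{Prop}

\begin{proof}
In this proof we divide $\rho,\kappa,\varepsilon,f,g,\beta_r,\Lambda_r,W_r$ by
$q$. The functions $\kappa$ and $\varepsilon$ vanish outside the following
intervals.
\[
\begin{array}{c|ccccc}
&(-25,-24)&(-24,-23)&(-23,-14)&(-2,128)&(128,129)\\ \hline
\kappa&30&40&45&11&9\\
\varepsilon&0&-80&-180&16&0
\end{array}
\]
Near $z=0$ we have $\rho=1336+12z-14(z+2)=1308-2z$.

On each of $[a,0]$ and $[0,b]$, let $y$ be the distance to the outer end point.
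There
\[
\rho=1308-2z-\sum_\alpha\gamma_\alpha(y_\alpha-y)_+,
\]
where the slope drops by $\gamma_\alpha$ at the corner $y=y_\alpha$. For the chains
(1)--(3), the pairs $(\gamma_\alpha,y_\alpha)$ are $(60,1)$, $(20,2)$, $(10,3)$,
$(30,12)$, $(14,24)$ on $[a,0]$, and $(18,1)$, $(4,2)$ on $[0,b]$. Adding (4) and
(5), we obtain the first three rows of the next table. The sum over $\alpha$ lowers
$\rho|_{y=0}$, $\int\rho$ and $\int y\rho$ by these three rows divided by $1$, $2$
and $6$, respectively.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc}
&[a,0]&[0,b]\\ \hline
\sum\gamma_\alpha y_\alpha&886&764\\
\sum\gamma_\alpha y_\alpha^2&12688&28330\\
\sum\gamma_\alpha y_\alpha^3&246721&1137859\\ \hline
\rho|_{y=0}&474&284\\
\int\rho&109\cdot260&109\cdot1275\\
\int y\rho&109\cdot3732.5&109\cdot92941.5\\ \hline
\int\kappa&497&1417\\
\int y\kappa&3732.5&92941.5\\
\int\varepsilon&-1668&2048
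\end{array}
\]
Thus on each of the two intervals
\[
\int\Bigl(\frac{\rho}{109}-\kappa\Bigr)=-\frac{\rho|_{y=0}}{2},\qquad
\int y\Bigl(\frac{\rho}{109}-\kappa\Bigr)=0,\qquad
\int(2\rho'+\varepsilon)=0 .
\]
By Proposition \ref{expansion} (i), $\tau=1/109$. Since $f''=\tau\rho-\kappa$,
$f(b)=0$ and $f'(b)=-142$, these identities give
\[
f(0)=f'(0)=f(a)=0,\qquad f'(a)=237,\qquad g(a)=g(0)=g(b)=0 .
\]

Choose $0<\eta\leq1$ so that $[-\eta,\eta]$ contains no corner. On this interval
$f''=1-2\tau z$ and $g'=-1$, so $f=z^2/2-\tau z^3/3$ and $g=-z$. Only the chains
(2) and (3) are non-constant there. Their steps begin at the multiples of $3$ and
of $2$, respectively. By Proposition \ref{expansion} (ii) we get
$\Lambda_r(j)=\lambda(j)$ and $\beta_r(j)=\lambda(j)+o(j)/2$, and (i) follows.

Next we show that $f>0$ on $(a,0)\cup(0,b)$.
\begin{itemize}
\item On $(-14,-2)$ we have $\kappa=0$, and on $(-2,0)$ we have
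$\rho\geq1308-60>109\kappa$. So $f$ is strictly convex on $[-14,0]$, and positive
on $[-14,0)$.
\item On $(a,-14]$ we have $0<y\leq12$ and $f\geq237y-\frac{45}{2}(y-1)_+^2$. The
right hand side is concave, vanishes at $y=0$ and is positive at $y=12$.
\item On $[128,b)$ we have $0<y\leq2$ and $f\geq142y-\frac92y^2>0$.
\item On $(0,128)$ the function $f''=\tau\rho-11$ decreases from the value $1$. So
$f$ is positive as long as it is convex. After that it is concave, and it stays
positive because $f(128)>0$.
\end{itemize}

We now prove (ii). We have $W_r(ra)=W_r(rb)=0$, since $f$ and $g$ vanish at $a$
and $b$. Let $|j|\geq\eta r$ and $l=\min(j-ra,rb-j)\geq1$. As $f'(a)>0>f'(b)$,
there are positive constants $C_1,C_2,C_3$, independent of $r$ and $j$, with
\[
W_r(j)\geq C_1rl-C_2l-C_3 .
\]
This is positive for large $r$. For $|j|\leq\eta r$ we use (\ref{middle}). If
$j\leq0$, both terms are nonnegative. We have $W_r(1)=6\tau/r$ and $W_r(2)=0$. If
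$3\leq j\leq\eta r$, then $W_r(j)\geq j^2/6-\tau j^2/3>0$. So Theorem
\ref{criterion} applies.
\end{proof}

To remove the automorphisms we move one center of the blow up. Let $p_0\in P$
carry one of the chains (5), with corner $b-y_0$. Define $(X',L'_r)$ in the same
way as $(X,L_r)$, except that we blow up $(p_0,1)$ instead of $(p_0,\infty)$, with
the same multiplicity $ry_0$.

\begin{Thm}\label{surface}
The group $\Aut^0(X')$ is trivial. For all large admissible $r$, the line bundle
$L'_r$ defines a projectively normal embedding of $X'$ whose Chow point is
semistable, and there is a filtration of $H^0(X',L'_r)$ with
\begin{equation}\label{unstable}
S_m\leq S_1-\frac{6q(m-1)}{h^0(X',L'_{mr})}\qquad\text{for all }m\geq1 .
\end{equation}
In particular its $m$-th Hilbert point is unstable for every $m\geq2$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{surface}]
The group $\Aut^0(X')$ acts on $E$ preserving the finite set $P$, hence trivially.
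It preserves every curve of negative self-intersection. So it descends to $Y$. The
strict transforms of $\Sigma_0$ and $\Sigma_\infty$ have self-intersections at most
$-12q$ and $12q-36q$, so these sections are preserved too. Thus the group acts by
multiplying $x$ by constants. It fixes $(p_0,1)$, so it is trivial.

Blowing up the point $x^{-1}=u$ over $p_0$, for $u\in\mathbb{A}^1$, gives a smooth
family. Its fiber over $0$ is $(X,L_r)$, and the other fibers are isomorphic to
$(X',L'_r)$. Hence $L'_r$ is ample. For large $r$ it defines a projectively normal
embedding, it has the same Hilbert function as $L_r$, and the Chow point of $X$
lies in the closure of the orbit of the Chow point of $X'$. The unstable locus is
closed and invariant, so the Chow point of $X'$ is semistable by Proposition
\ref{example}.

It remains to prove (\ref{unstable}). Fix a large $r$, with $\eta r\geq3$. Regard
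$R_m=H^0(X,L_{mr})$ and $R'_m=H^0(X',L'_{mr})$ as subspaces of
$\CC(E)[x^{\pm1}]$, and let $N_m$ be their common dimension.

We claim that the lowest term $\varphi_jx^j$ of an element $\varphi$ of $R'_m$
lies in $R_m$. At the points $p\neq p_0$, the conditions which define $R_m$ and
$R'_m$ are the same, and they hold term by term. The polynomial $x^{-j}\varphi$ has
degree at most $mrb-j$ in $x$, and multiplicity at least $mry_0$ at $(p_0,1)$.
Expanding it in powers of $x-1$, we see that
$\ord_{p_0}\varphi_j\geq(mry_0-mrb+j)_+=-\Psi_{p_0,mr}(j)$. This proves the claim.
Since the dimensions agree, the lowest terms span $R_m$.

Put $T_m(z)=\min(z-2m,0)$. Let $P_3\subset P$ be the set of the $24q$ points which
carry the chains (2). Let $U^t_m\subset\CC(E)[x^{\pm1}]$ be the span of the
elements $\varphi x^j$, $\varphi\in\CC(E)^*$, such that
\begin{equation}\label{U}
t\leq T_m(j)\qquad\text{and}\qquad t\leq-2m-2y_p\quad(p\in P_3),
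\end{equation}
where $y_p=-\ord_p\varphi-\Psi_{p,mr}(0)\in\ZZ$. We have
$U^t_mU^{t'}_{m'}\subset U^{t+t'}_{m+m'}$. Our filtration is
\[
\F^tR'_1=R'_1\cap U^t_1 .
\]
Then $\F^tR'_m\subset R'_m\cap U^t_m$. Passing to lowest terms, we get
\begin{equation}\label{compare}
\dim\F^tR'_m\leq\dim(R_m\cap U^t_m).
\end{equation}
We estimate the weights in terms of the two numbers
\[
H_m=\sum_jh_{mr}(j)T_m(j),\qquad
K_m=\sum_{i=0}^m\ \sum_{j\leq3i}\bigl((j-2i)_+-(j-2m)_+\bigr).
\]

\begin{Lem}\label{weights}
{\rm (i)} $w_1=H_1$, and $w_m\leq H_m-24qK_m$ for all $m$.

{\rm (ii)} $H_m=mN_mS_1-q\bigl(2m(m-1)+\lambda(2m)-\frac83m^3\bigr)$.

{\rm (iii)} $24K_m=4m(m-1)-\lambda(2m)+\frac83m^3$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{weights}]
(i) Let $p\in P_3$. By concavity, every term $\varphi x^j$ of an element of $R_m$
or $R'_m$ satisfies
\begin{equation}\label{pole}
y_p\leq\Psi_{p,mr}(j)-\Psi_{p,mr}(0)\leq-j/3,
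\end{equation}
and the second inequality is an equality for $0\leq j\leq3m$.

For $m=1$ this implies $T_1(j)\leq-2-2y_p$. Indeed, this is clear if $y_p\leq-1$,
and otherwise $j\leq-3y_p\leq-2y_p$. So on $R'_1$ only the first condition of
(\ref{U}) matters. As $T_1$ is non-decreasing, it is a condition on the lowest term
alone. Hence $w_1=H_1$.

For general $m$, fix $j$ and an integer $t\leq T_m(j)$. The values $y$ of $y_p$
which are allowed by (\ref{pole}) and excluded by (\ref{U}) satisfy
$\max(-m,-j/2)<y\leq-j/3$. They occur only for $0<j<3m$, and there are at most $m$
of them. We have $24qm<h_{mr}(j)$ since $r$ is large. So by the Riemann-Roch
theorem on $E$, each such value at each $p\in P_3$ imposes one independent
condition on the $j$-th summand of $R_m$.

A pair $(j,y)=(j,-i)$ with $j\leq3i$ is excluded for exactly
$(\min(j,2m)-2i)_+$ integers $t\leq T_m(j)$. This number is zero unless
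$0\leq i\leq m$, and then it equals $(j-2i)_+-(j-2m)_+$. Thus the filtration
$R_m\cap U^t_m$ of $R_m$ has the total weight $H_m-24qK_m$. Now use
(\ref{compare}).

(ii) Put $I=\int T_1\rho_r$, so that $\int T_m\rho_{mr}=m^3I$. The function $T_m$
differs from $-(z-2m)_+$ by an affine function. So $\Ch_{mr}(T_m)=W_{mr}(2m)$,
that is,
\[
H_m=\sigma_{mr}\bigl(m^3I-q\lambda(2m)\bigr)-W_{mr}(2m).
\]
By (\ref{middle}),
$W_{mr}(2m)=2qm(m-1)+q(1-\sigma_{mr})(\lambda(2m)-\frac83m^3)$. Therefore
\[
H_m=\sigma_{mr}m^3\bigl(I-\tfrac83q\bigr)
-q\bigl(2m(m-1)+\lambda(2m)-\tfrac83m^3\bigr).
\]
For $m=1$ the last bracket vanishes, so $S_1=(I-\frac83q)/(vr^2)$. Since
$N_m=\sigma_{mr}vm^2r^2$, the first term equals $mN_mS_1$.

(iii) Summing over $j$, we have $K_m=m(m+1)(m+2)/6-Q_m$, where $Q_m$ is the sum of
$l(l+1)/2$ over the nonnegative integers $l=m,m-3,m-6,\dots$. We have
\[
24Q_m=\tfrac43m(m+3)^2+\lambda(2m).
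\]
Indeed this holds for $m=0,1,2$, and both sides increase by $12m(m+1)$ from $m-3$
to $m$. The assertion follows.
\end{proof}

By Lemma \ref{weights}, $w_m\leq mN_mS_1-6qm(m-1)$, which is (\ref{unstable}). The
last assertion of the theorem follows from Fact \ref{HM} (i).
\end{proof}

In higher dimensions we take products. Recall that an effective $d$-dimensional
cycle $Z$ in a complex projective space is \textit{balanced} if the matrix
$\int_Z(z_i\bar z_k/|z|^2)\,\omega_{FS}^d$ is scalar. This matrix, less its scalar
part, is a moment map on the Chow variety, which gives the following.

\begin{Fac}[{\cite{Zha96}, cf.\ \cite[section 2.2]{Don10}}]\label{balanced}
A cycle is Chow semistable if and only if the closure of its $\SL$-orbit in the
Chow variety contains a balanced cycle.
\end{Fac}

\begin{Thm}\label{higher}
Let $n\geq2$, let $C$ be a smooth curve of genus $2$, and let $r_1$ be a large
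admissible integer. Then $X'\times C^{n-2}$, polarized by the exterior product of
$L'_{r_1}$ and $n-2$ copies of $K_C^{\otimes r_1}$, has all the properties in
Theorem \ref{main}.
\end{Thm}

\begin{proof}
The group $\Aut^0$ of the product is the product of those of the factors, so it is
trivial. Hence the polarized automorphism group is finite.

Every multiple $r$ of $r_1$ is admissible and large. The embedding of $C$ by
$K_C^{\otimes r}$ has degree at least $5$, so it is projectively normal and Chow
stable \cite[Theorem 4.15]{Mum77}. The product is embedded as the Segre product of
its factors, which is projectively normal. The Segre product of balanced cycles is
balanced, because its matrix is a constant times the tensor product of their
matrices. Applying Fact \ref{balanced} to the factors and then to the product, we
see that the product is Chow semistable.

Finally, tensor the filtration of Theorem \ref{surface} with the whole space of
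sections on $C^{n-2}$. This does not change any $S_m$. So $S_m<S_1$ for all
$m\geq2$.
\end{proof}

\begin{Rem}
The elliptic base is forced on constructions of this kind. Let
$(\mathcal{X},\mathcal{L})$ be a normal test configuration of an $n$-dimensional
polarized manifold $(X,L)$, compactified over $\mathbb{P}^1$. Let $\Delta$ be a
Cartier divisor supported in the central fiber and not proportional to it. For
$r\gg0$, the line bundle $r\mathcal{L}+\Delta$ defines a filtration of
$H^0(X,L^{\otimes r})$ whose weight $w_1$ is a polynomial in $r$. By the
intersection formula for the leading weight (cf.\ \cite{Mum77}, \cite{Wan12},
\cite{Od13}), the equality $S_\infty=S_1$ reads
\[
(n+1)(L^n)\,r^n\,w_1=\chi(X,L^{\otimes r})\,
\bigl((r\mathcal{L}+\Delta)^{n+1}\bigr).
\]
Cutting down to a surface and using the Hodge index theorem, as in
\cite[section 2]{Od12}, one finds $(\mathcal{L}^{n-1}.\Delta^2)<0$. So the last
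factor is not divisible by $r^n$ as a polynomial. If the equality holds for
infinitely many $r$, it follows that $\chi(\mathcal{O}_X)=0$.
\end{Rem}

\begin{thebibliography}{ACGT08}

\bibitem[AH06]{AH06} K.~Altmann, J.~Hausen, \textit{Polyhedral divisors and
algebraic torus actions}, Math. Ann. \textbf{334} (2006).

\bibitem[ACGT08]{ACGT08} V.~Apostolov, D.~Calderbank, P.~Gauduchon,
C.~T{\o}nnesen-Friedman, \textit{Hamiltonian 2-forms in K\"ahler geometry III.
Extremal metrics and stability}, Invent. Math. \textbf{173} (2008).

\bibitem[DLY26]{DLY26} T.~Delcroix, K.~L.~Lee, N.~Yotsutani, \textit{Spherical
secondary polytopes and equivariant Chow polytopes}, arXiv:2611.41445.

\bibitem[Don10]{Don10} S.~K.~Donaldson, \textit{Stability, birational
transformations and the K\"ahler-Einstein problem}, arXiv:1007.4220.

\bibitem[Fog69]{Fog69} J.~Fogarty, \textit{Truncated Hilbert functors}, J. Reine
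Angew. Math. \textbf{234} (1969).

\bibitem[Gie77]{Gie77} D.~Gieseker, \textit{Global moduli for surfaces of general
type}, Invent. Math. \textbf{43} (1977).

\bibitem[HH13]{HH13} B.~Hassett, D.~Hyeon, \textit{Log minimal model program for
the moduli space of stable curves: the first flip}, Ann. of Math. \textbf{177}
(2013).

\bibitem[IS11]{IS11} N.~Ilten, H.~S\"u\ss, \textit{Polarized complexity-one
$T$-varieties}, Michigan Math. J. \textbf{60} (2011).

\bibitem[IS17]{IS17} N.~Ilten, H.~S\"u\ss, \textit{K-stability for Fano manifolds
with torus action of complexity one}, Duke Math. J. \textbf{166} (2017).

\bibitem[KSZ92]{KSZ92} M.~Kapranov, B.~Sturmfels, A.~Zelevinsky, \textit{Chow
polytopes and general resultants}, Duke Math. J. \textbf{67} (1992).

\bibitem[Kel14]{Kel14} J.~Keller, \textit{About projectivisation of Mumford
semistable bundles over a curve}, arXiv:1407.7062.

\bibitem[Kem78]{Kem78} G.~Kempf, \textit{Instability in invariant theory}, Ann. of
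Math. \textbf{108} (1978).

\bibitem[LLSW19]{LLSW19} K.~L.~Lee, Z.~Li, J.~Sturm, X.~Wang, \textit{Asymptotic
Chow stability of toric del Pezzo surfaces}, Math. Res. Lett. \textbf{26} (2019).

\bibitem[LY24]{LY24} K.~L.~Lee, N.~Yotsutani, \textit{Asymptotic Chow stability of
uniformly K-stable toric varieties}, arXiv:2405.06883.

\bibitem[Mab08]{Mab08} T.~Mabuchi, \textit{Chow-stability and Hilbert-stability in
Mumford's geometric invariant theory}, Osaka J. Math. \textbf{45} (2008).

\bibitem[Mum77]{Mum77} D.~Mumford, \textit{Stability of projective varieties},
Enseign. Math. \textbf{23} (1977).

\bibitem[Od12]{Od12} Y.~Odaka, \textit{The Calabi conjecture and K-stability},
Int. Math. Res. Not. (2012).

\bibitem[Od13]{Od13} Y.~Odaka, \textit{A generalization of the Ross-Thomas slope
theory}, Osaka J. Math. \textbf{50} (2013), arXiv:0910.1794.

\bibitem[Ono13]{Ono13} H.~Ono, \textit{Algebro-geometric semistability of
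polarized toric manifolds}, Asian J. Math. \textbf{17} (2013).

\bibitem[RT07]{RT07} J.~Ross, R.~Thomas, \textit{A study of the Hilbert-Mumford
criterion for the stability of projective varieties}, J. Algebraic Geom.
\textbf{16} (2007).

\bibitem[Wan12]{Wan12} X.~Wang, \textit{Height and GIT weight}, Math. Res. Lett.
\textbf{19} (2012).

\bibitem[Zha96]{Zha96} S.~Zhang, \textit{Heights and reductions of semi-stable
varieties}, Compositio Math. \textbf{104} (1996).

\end{thebibliography}

\end{document}
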